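\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Asum}{\mathbb{A}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[A short proof of the categorical DT/PT correspondence]{A short proof of the local categorical DT/PT correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
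We give a short proof of the categorical wall-crossing formula of P\u{a}durariu and Toda for DT/PT quivers. The DT and PT categories are windows of different widths, and we pass from the first to the second by moving one end of the window. Whenever this end crosses a wall, the window splits into Hall products with two factors. The splitting follows from one inequality between partial sums of weights. Iterating it produces all the summands of the formula, and also shows that the windows generate the derived categories of the two moduli spaces.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem of P\u{a}durariu--Toda \cite{PT}. That theorem is a semiorthogonal decomposition which lifts the DT/PT correspondence to categories, for the quivers that model the DT/PT wall on a Calabi--Yau 3-fold. We state it in Subsection~\ref{sub:statement}, describe the proof in Subsection~\ref{sub:idea}, and compare it with the known proofs in Subsection~\ref{sub:earlier}.

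\subsection{The wall-crossing formula}\label{sub:statement}
Fix integers $a,b\geq 0$. For $V=\C^d$, let $G=GL(V)$ act on
\[
R=V^{\oplus b}\oplus (V^\vee)^{\oplus a}\oplus \mathfrak{gl}(V)^{\oplus 3}.
\]
The DT/PT quiver is the case $b=a+1$. We allow any $b$ because the proof uses the symmetry exchanging $a$ and $b$. The two moduli spaces are
\[
I(d):=R^{\det\text{-ss}}/G,\qquad P(d):=R^{\det^{-1}\text{-ss}}/G.
\]
On $I(d)$ the $b$ vectors generate $V$ under the three matrices, and on $P(d)$ the $a$ covectors generate $V^\vee$. Both are smooth quasi-projective varieties, possibly empty. Let $\MM(d)_w\subset D^b(\mathfrak{gl}(V)^{\oplus 3}/G)$ be the \v{S}penko--Van den Bergh category \cite{SVdB} of weight $w$, recalled in Subsection~\ref{sub:generators}.

A \emph{type} is a sequence $S=(d_i,w_i)_{i=1}^k$ of pairs of integers with $k\geq 0$, $d_i>0$ and $d':=d-\sum_i d_i\geq 0$. We put
\[
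v_i:=w_i+d_i\Big(d'+\sum_{j>i}d_j-\sum_{j<i}d_j\Big).
\]
Given $c\in\R$, let $\pi_S\colon[0,d]\to\R$ be the continuous function with $\pi_S(0)=0$ which has slopes $v_1/d_1,\ldots,v_k/d_k,c$ on consecutive intervals of lengths $d_1,\ldots,d_k,d'$.

\begin{thm}\label{thm:main}
Assume $b\geq a$. Let $\mu\in\R$ satisfy $2\mu l\notin\Z$ for $1\leq l\leq d$, and put $c:=-\mu-a/2$. Then there is a semiorthogonal decomposition
\[
D^b(I(d))=\Big\langle \big(\boxtimes_{i=1}^k\MM(d_i)_{w_i}\big)\boxtimes D^b(P(d'))\Big\rangle,
\]
with one summand for each type $S$ such that
\[
c-(b-a)<\frac{v_1}{d_1}<\cdots<\frac{v_k}{d_k}<c.
\]
The summands are embedded by Hall products. All morphisms from the summand of type $S'$ to the summand of type $S$ vanish unless $\pi_{S'}\leq\pi_S$ on $[0,d]$.
\end{thm}

For $b=a+1$ this is \cite[Theorem 1.1]{PT}. The last sentence of the theorem allows any order that refines the order on polygons, and we check in Subsection~\ref{sub:orders} that this covers the order of \cite{PT}. The decomposition for general $b$ is due to Chuang \cite{Ch}.

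\subsection{Crossing one wall at a time}\label{sub:idea}
To an interval $[s,t]$ we attach a window $\WW(d;s,t)\subset D^b(R/G)$. The two moduli spaces correspond to the intervals $[c+a-b,c+a]$ and $[c,c+a]$. We keep $t$ fixed and increase $s$. The window changes only when $s$ is a fraction with denominator at most $d$. If $t-s\geq a$, it then has a semiorthogonal decomposition with summands
\[
\MM(e)_{e(s-d+e)}\boxtimes\WW(d-e;\,s+\varepsilon+e,\,t+e),\qquad 0<\varepsilon\ll 1,
\]
indexed by the integers $0\leq e\leq d$ with $se\in\Z$ (Theorem~\ref{thm:wall}). The index $e$ attached to a weight is simply the last place where its partial sums meet the lower bound of the window.

This is the only decomposition that we have to construct. Its last factor is again a window, so we can repeat it, and the increasing slopes $v_i/d_i$ record the times at which the factors split off. Moreover, the summands with $e>0$ vanish on $P(d)$. Starting from $s\ll 0$ therefore shows that the window $[c,c+a]$ generates $D^b(P(d))$, and the statement for $I(d)$ follows by symmetry.

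We quote three general theorems: Bott's theorem, the full faithfulness of restriction to a GIT quotient (Teleman, Halpern-Leistner), and generation by powers of an ample line bundle. We use no result of \cite{PT}, \cite{PT0} or \cite{Ch}.

\subsection{Earlier work}\label{sub:earlier}
The proof in \cite{PT} takes place first on the symmetric quiver $b=a$. It decomposes a polytope by a minimization argument and refines the pieces using the case $a=0$, which is proved in \cite{PT0} with the $(r,p)$-invariants of \cite{SVdB2,P}. The result is then transferred to $b=a+1$, and the magic window theorem of Halpern-Leistner--Sam \cite{HLS} identifies the windows with the moduli spaces.

The closest work to ours is the October 2026 version of Chuang's paper \cite{Ch}. It works directly on $R/G$ and reads off the type of a weight from the lower convex hull of its partial sums. It proves two decompositions, an unframed one with arbitrarily many blocks and a framed one with two blocks. Each has its own weight estimate and its own proofs of generation and orthogonality, and the window equivalences form a further part of the proof. The partial sums $h_\chi$ used below, Lemma~\ref{lem:polytope}, and the polygons of types appear in \cite{Ch}. The gain here is that one two-block estimate and one decomposition replace both of those decompositions and also give the essential surjectivity of the windows. No convex hull is taken, and polygons serve only to describe the order.

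Bu--P\u{a}durariu--Toda \cite{BPT} construct decompositions by Hall induction for general quasi-symmetric stacks. The stack $R/G$ is not quasi-symmetric when $b\neq a$.

Lemmas~\ref{lem:koszul} and \ref{lem:hom} are standard, see \cite{SVdB,HL,HLS} and \cite[Section 4]{Ch}. Moving a window in steps with Koszul complexes is also an established idea. It is used for Grassmannian flops and flips in \cite{DS,To}, and for quasi-symmetric representations in \cite{HLS,SVdB3}. A related decomposition for noncommutative Hilbert schemes is given in \cite{LSV}.

\section{Preliminaries}

\subsection{Notations}
We work over $\C$. All functors are derived, and $\Hom$ includes morphisms of all degrees. The subcategory generated by a set of objects is closed under shifts, cones and direct summands. In $\langle\Asum_1,\ldots,\Asum_n\rangle$ there are no nonzero morphisms from right to left. The category $\Asum\boxtimes\BB$ is generated by external products on the product stack. By the K\"unneth formula, $\boxtimes$ respects equivalences and semiorthogonal decompositions in each factor. We write
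\[
\X(d):=\mathfrak{gl}(V)^{\oplus 3}/G,\qquad \Y(d):=R/G.
\]

\subsection{Weights}
Let $\beta_1,\ldots,\beta_d$ be the weights of $V$. An integral weight $\chi=\sum\chi_n\beta_n$ is \emph{dominant} if $\chi_1\leq\cdots\leq\chi_d$. In that case $\Gamma(\chi)$ is the irreducible representation of highest weight $\chi$, and $E_\chi:=\OO_{\Y(d)}\otimes\Gamma(\chi)$. Put $\rho:=\frac12\sum_{m<n}(\beta_n-\beta_m)$. For $0\leq l\leq d$, let $\tau_l$ be the cocharacter $(1,\ldots,1,0,\ldots,0)$ with $l$ ones, let $g(l):=l(d-l)$, and define
\begin{equation}\label{eq:h}
h_\chi(l):=\chi_1+\cdots+\chi_l+g(l)=\langle\tau_l,\chi+\rho\rangle+\tfrac32 g(l).
\end{equation}
Let $d=e+f$ and write $\chi=(\chi',\chi'')\in\Z^e\times\Z^f$. Form $h_{\chi'}$ and $h_{\chi''}$ in dimensions $e$ and $f$. For $0\leq i\leq e$ and $0\leq j\leq f$, the definition gives
\begin{equation}\label{eq:split}
h_\chi(i)=h_{\chi'}(i)+fi,\qquad h_\chi(e+j)=h_\chi(e)+h_{\chi''}(j)-ej.
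\end{equation}
For $0<e<d$, it also gives
\begin{equation}\label{eq:second}
\chi_{e+1}-\chi_e=h_\chi(e+1)-2h_\chi(e)+h_\chi(e-1)+2.
\end{equation}

\subsection{Categories of generators}\label{sub:generators}
For $s,t\in\R$, let $\Sigma(d;s,t)$ be the set of dominant weights $\chi$ such that
\begin{equation}\label{eq:window}
h_\chi(l)\geq sl,\qquad h_\chi(d)-h_\chi(l)\leq t(d-l)\qquad\text{for all }0\leq l\leq d.
\end{equation}
The \emph{window} $\WW(d;s,t)\subset D^b(\Y(d))$ is generated by the $E_\chi$ with $\chi\in\Sigma(d;s,t)$.

A \emph{wall} is a number $s$ with $sl\in\Z$ for some $1\leq l\leq d$. The walls form a discrete set, stable under translation by $\Z$. As $h_\chi$ takes integer values, $\Sigma(d;s,t)=\Sigma(d;s',t)$ whenever $s\leq s'$ and $[s,s')$ contains no wall. We write $s^+:=s+\varepsilon$ with $0<\varepsilon\ll 1$. Replacing $s$ by $s^+$ makes the first inequality in \eqref{eq:window} strict for $l>0$.

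Let $\mathbf{Z}:=\frac32\sum_{m,n}[0,\beta_m-\beta_n]$, a Minkowski sum. By definition, $\MM(d)_w\subset D^b(\X(d))$ is generated by the bundles $\OO_{\X(d)}\otimes\Gamma(\chi)$ with $\chi$ dominant and $\chi+\rho\in\mathbf{Z}+\frac wd(1,\ldots,1)$. We set $\MM(0)_0:=D^b(\mathrm{pt})$. The next lemma is needed only to translate this definition.

\begin{lemma}\label{lem:polytope}
Let $s\leq t$ and let $\chi$ be dominant. Then $\chi+\rho\in\mathbf{Z}+[s,t]^d$ if and only if $\chi\in\Sigma(d;s,t)$. In particular, the generators of $\MM(d)_w$ are indexed by $\Sigma(d;w/d,w/d)$, that is, by the dominant $\chi$ with $h_\chi(l)\geq lw/d$ for all $l$ and with equality for $l=d$.
\end{lemma}

\begin{proof}
A point $x$ lies in the polytope if and only if, for every $\lambda\in\R^d$,
\[
\langle\lambda,x\rangle\geq-\tfrac32\sum_{m<n}|\lambda_m-\lambda_n|+\sum_n\min(s\lambda_n,t\lambda_n).
\]
The right side is symmetric in $\lambda$ and $x=\chi+\rho$ is increasing, so it is enough to test nonincreasing $\lambda$. Both sides are linear on each cone $\lambda_1\geq\cdots\geq\lambda_n\geq0\geq\lambda_{n+1}\geq\cdots\geq\lambda_d$, and this cone is spanned by vectors of the form $\tau_l$ and $\tau_l-\tau_d$. The inequalities for $\tau_l$ and $\tau_l-\tau_d$ are the two inequalities \eqref{eq:window}.
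\end{proof}

\subsection{Hall products}
Let $d=e+f$. Write $R=R^-\oplus R^0\oplus R^+$ for the decomposition into the $\tau_e$-weights $-1,0,1$. Let $H\subset G$ be the stabilizer of $\C^e\subset V$, with Levi subgroup $L=GL(e)\times GL(f)$. The subspace $R^{\geq0}:=R^0\oplus R^+$ consists of the points whose matrices preserve $\C^e$ and whose covectors vanish on $\C^e$. We have maps
\[
\ZZ_e:=\X(e)\times\Y(f)=R^0/L\xleftarrow{\ q\ }R^{\geq0}/H\xrightarrow{\ p\ }\Y(d),
\]
with $q$ smooth and $p$ proper. The two-step Hall product is $\Phi_e:=p_*q^*$, and $\Phi_0$ is the identity. The Hall product with more factors is defined in the same way from flags of subspaces. It is associative: by flat base change, it agrees with any iteration of two-step products.

For a dominant weight $\chi=(\chi',\chi'')$, put $\Gamma_L(\chi):=\Gamma(\chi')\boxtimes\Gamma(\chi'')$ and $F_\chi:=\OO_{\ZZ_e}\otimes\Gamma_L(\chi)$. The lowest $\tau_e$-weight of $\Gamma(\chi)$ is $\langle\tau_e,\chi\rangle$, and its weight space is $\Gamma_L(\chi)$. The projection $\Gamma(\chi)\to\Gamma_L(\chi)$ is $H$-equivariant. It gives a map $p^*E_\chi\to q^*F_\chi$, and by adjunction a map
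\[
u_\chi\colon E_\chi\longrightarrow\Phi_eF_\chi.
\]
The weights of $N:=(R/R^{\geq0})^\vee$ form the multiset
\[
\mathcal{N}_e=\{(\beta_m-\beta_n)^{\times3}\mid m\leq e<n\}\sqcup\{\beta_m^{\times a}\mid m\leq e\}.
\]
We call a dominant weight $\psi$ an \emph{$e$-correction} of $\chi$ if $\psi+\rho$ is a permutation of $\chi+\rho+\sigma$, where $\sigma$ is the sum of a nonempty submultiset of $\mathcal{N}_e$.

\begin{lemma}\label{lem:koszul}
The cone of $u_\chi$ lies in the category generated by the bundles $E_\psi$, where $\psi$ runs over the $e$-corrections of $\chi$.
\end{lemma}

\begin{proof}
Let $B\subset H$ be the group of upper triangular matrices. Bott's theorem \cite{Bott} says that the derived induction $\mathrm{Ind}_B^G(\xi)$ of a weight $\xi$ is zero if $\xi+\rho$ has two equal coordinates. Otherwise it is a shift of $\Gamma(\psi)$, where $\psi+\rho$ is the increasing rearrangement of $\xi+\rho$, and there is no shift if $\xi$ is dominant.

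Factor $p$ as $R^{\geq0}/H\hookrightarrow R/H\to R/G$ and take the Koszul resolution of the first map. Then $\Phi_eF_\chi$ is filtered by shifts of the objects
\[
\OO\otimes\mathrm{Ind}_H^G\big(\Gamma_L(\chi)\otimes\wedge^nN\big)=\OO\otimes\mathrm{Ind}_B^G\big(\chi\otimes\wedge^nN\big),\qquad n\geq0.
\]
The term $n=0$ is $E_\chi$, and its map to $\Phi_eF_\chi$ is $u_\chi$. For $n>0$, filter $\wedge^nN$ by one-dimensional $B$-modules and apply Bott's theorem.
\end{proof}

\begin{lemma}\label{lem:hom}
Let $F\in D^b(\ZZ_e)$ have $\tau_e$-weight $w$, and let $\psi$ be dominant.
\begin{enumerate}
\item If $\langle\tau_e,\psi\rangle>w$, then $\Hom(E_\psi,\Phi_eF)=0$.
\item If $\langle\tau_e,\psi\rangle=w$, then $\phi\mapsto\Phi_e(\phi)\circ u_\psi$ is an isomorphism from $\Hom(F_\psi,F)$ to $\Hom(E_\psi,\Phi_eF)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak{n}$ be the Lie algebra of the unipotent radical of $H$. View $F$ as a complex of $L$-equivariant $\C[R^0]$-modules. The space $\Hom(E_\psi,\Phi_eF)=\Hom(p^*E_\psi,q^*F)$ is computed by the $L$-invariants of the Chevalley--Eilenberg complex
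\[
\wedge^\bullet\mathfrak{n}^\vee\otimes\mathrm{Sym}\big((R^+)^\vee\big)\otimes\Gamma(\psi)^\vee\otimes F.
\]
Invariants have $\tau_e$-weight zero. The weight of $\mathfrak{n}^\vee$ and of $(R^+)^\vee$ is $-1$, and the weights of $\Gamma(\psi)^\vee\otimes F$ are at most $w-\langle\tau_e,\psi\rangle$. So the part of weight zero vanishes in case (1). In case (2) it is the subcomplex $\Gamma_L(\psi)^\vee\otimes F$, whose invariants compute $\Hom(F_\psi,F)$. Its inclusion induces the stated map.
\end{proof}

\subsection{Two results on GIT quotients}
The first is due to Teleman \cite{Te} and Halpern-Leistner \cite[Theorem 2.10]{HL}. The second is due to Orlov \cite[Theorem 4]{Or}.

\begin{thm}\label{thm:quant}
Fix a character of $G$. Let $\lambda_i$ and $Z_i\subset R^{\lambda_i}$ be the cocharacters and the centres of the Kempf--Ness strata of the unstable locus in $R$. Let $\eta_i$ be the $\lambda_i$-weight on $Z_i$ of the determinant of the conormal bundle of the $i$th stratum, and choose $m_i\in\R$. Then restriction to $R^{\mathrm{ss}}/G$ is fully faithful on the objects of $D^b(R/G)$ whose restriction to each $Z_i$ has $\lambda_i$-weights in $[m_i,m_i+\eta_i)$.
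\end{thm}

\begin{thm}\label{thm:ample}
Let $\mathcal{L}$ be a very ample line bundle on a smooth quasi-projective variety $X$. Then any $\dim X+1$ consecutive powers of $\mathcal{L}$ generate $D^b(X)$.
\end{thm}

\section{Proof of the wall-crossing formula}

Until Subsection~\ref{sub:proof}, the integers $a,b\geq0$ are arbitrary. Theorem~\ref{thm:main} will be deduced from the following description of a single wall.

\begin{thm}\label{thm:wall}
Let $t-s\geq a$. For $d=e+f$ with $se\in\Z$, put
\[
\BB_e:=\MM(e)_{e(s-f)}\boxtimes\WW(f;\,s^++e,\,t+e)\subset D^b(\ZZ_e),
\]
and put $\BB_e:=0$ if $se\notin\Z$. Then $\Phi_e$ is fully faithful on $\BB_e$, and
\[
\WW(d;s,t)=\langle\Phi_d\BB_d,\ \ldots,\ \Phi_1\BB_1,\ \Phi_0\BB_0\rangle.
\]
\end{thm}

\subsection{Splitting a weight}
Let $s,t$ be as in Theorem~\ref{thm:wall}. For $\chi\in\Sigma(d;s,t)$, let $e(\chi)$ be the largest $l\geq0$ with $h_\chi(l)=sl$.

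\begin{lemma}\label{lem:split}
The category $\BB_e$ is generated by the bundles $F_\chi$ with $\chi\in\Sigma(d;s,t)$ and $e(\chi)=e$.
\end{lemma}

\begin{proof}
We may assume $se\in\Z$. Write $h=h_\chi$. By Lemma~\ref{lem:polytope} and \eqref{eq:split}, the generators of $\BB_e$ are indexed by the pairs $\chi=(\chi',\chi'')$ of dominant weights such that
\begin{gather*}
h(l)\geq sl\ \text{ for }l<e,\qquad h(e)=se,\qquad h(l)>sl\ \text{ for }l>e,\\
h(d)-h(l)\leq t(d-l)\ \text{ for }l\geq e.
\end{gather*}
Every $\chi\in\Sigma(d;s,t)$ with $e(\chi)=e$ satisfies these conditions. Conversely, they imply that $\chi$ is dominant, by \eqref{eq:second}. They also give $h(d)-h(l)\leq tf+s(e-l)\leq t(d-l)$ for $l<e$.
\end{proof}

\subsection{The weight estimate}

\begin{lemma}\label{lem:key}
Let $\chi$ be dominant, put $h=h_\chi$, and let $\psi$ be an $e$-correction of $\chi$. Every $0\leq l\leq d$ can be written as $l=i+j$, with $0\leq i\leq e$ and $0\leq j\leq f$, in such a way that
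\begin{align}
h_\psi(l)&\geq h(i)+h(e+j)-h(e),\label{eq:lower}\\
h_\psi(d)-h_\psi(l)&\leq\big(h(d)-h(e+j)\big)+\big(h(e)-h(i)\big)+a(e-i).\label{eq:upper}
\end{align}
If $(i,j)=(e,0)$, then \eqref{eq:lower} is strict.
\end{lemma}

\begin{proof}
For a vector $x$ and a set $J$ of indices, write $x(J):=\sum_{n\in J}x_n$. Let $\psi+\rho$ be a permutation of $\chi+\rho+\sigma$, and choose $J$ to be the positions of the $l$ smallest coordinates of the latter. Then
\[
h_\psi(l)=(\chi+\rho+\sigma)(J)+\tfrac32g(l).
\]
Let $i$ be the number of elements of $J$ that are at most $e$, and let $j=l-i$. Since $\chi+\rho$ is increasing, its sum over $J$ is at least its sum over $\{1,\ldots,i\}\cup\{e+1,\ldots,e+j\}$. By \eqref{eq:h} and the identity $g(i)+g(e+j)-g(e)=g(l)-2j(e-i)$, this says that
\[
(\chi+\rho)(J)+\tfrac32g(l)\geq h(i)+h(e+j)-h(e)+3j(e-i).
\]
Write $\sigma$ as a sum of roots plus $\kappa=\sum_{m\leq e}\kappa_m\beta_m$, where $0\leq\kappa_m\leq a$. A root $\beta_m-\beta_n$ in $\mathcal{N}_e$ contributes negatively to $\sigma(J)$ only if $m\notin J$ and $n\in J$. There are $j(e-i)$ such pairs, each occurring at most three times. Hence $\sigma(J)\geq\kappa(J)-3j(e-i)$, and so
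\begin{equation}\label{eq:key}
h_\psi(l)\geq h(i)+h(e+j)-h(e)+\kappa(J).
\end{equation}
This proves \eqref{eq:lower}. Subtracting \eqref{eq:key} from $h_\psi(d)=h(d)+\sum_m\kappa_m$ proves \eqref{eq:upper}, as $e-i$ of the indices $m\leq e$ lie outside $J$. Finally, if $(i,j)=(e,0)$, then $J=\{1,\ldots,e\}$ and $h_\psi(e)=h(e)+\langle\tau_e,\sigma\rangle>h(e)$.
\end{proof}

\subsection{Generation and orthogonality}

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
Let $\WW_e$ be generated by the $E_\chi$ with $\chi\in\Sigma(d;s,t)$ and $e(\chi)\leq e$. Thus $\WW_{-1}=0$ and $\WW_d=\WW(d;s,t)$. We show that $\Phi_e$ is fully faithful on $\BB_e$ and that $\WW_e=\langle\Phi_e\BB_e,\WW_{e-1}\rangle$.

Let $e(\chi)=e$ and let $\psi$ be an $e$-correction of $\chi$. By \eqref{eq:lower} we have $h_\psi(l)\geq sl$. This is strict for $l\geq e$: either $j>0$, and then $h_\chi(e+j)>s(e+j)$, or $(i,j)=(e,0)$. By \eqref{eq:upper} we have
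\[
h_\psi(d)-h_\psi(l)\leq t(f-j)+(s+a)(e-i)\leq t(d-l).
\]
Therefore $\psi\in\Sigma(d;s,t)$ and $e(\psi)<e$. By Lemma~\ref{lem:koszul}, the cone of $u_\chi\colon E_\chi\to\Phi_eF_\chi$ lies in $\WW_{e-1}$. By Lemma~\ref{lem:split}, it follows that $\Phi_e\BB_e$ and $\WW_{e-1}$ together generate $\WW_e$.

The objects of $\BB_e$ have $\tau_e$-weight $se-ef$. A generator $E_\psi$ of $\WW_{e-1}$ has $\langle\tau_e,\psi\rangle=h_\psi(e)-ef>se-ef$. So $\Hom(\WW_{e-1},\Phi_e\BB_e)=0$ by Lemma~\ref{lem:hom}(1).

Finally, for $e(\chi)=e$ and $F\in\BB_e$, consider the maps
\[
\Hom(F_\chi,F)\xrightarrow{\ \Phi_e\ }\Hom(\Phi_eF_\chi,\Phi_eF)\xrightarrow{\ \circ\,u_\chi\ }\Hom(E_\chi,\Phi_eF).
\]
The second is an isomorphism because the cone of $u_\chi$ lies in $\WW_{e-1}$. The composite is an isomorphism by Lemma~\ref{lem:hom}(2). Hence so is the first.
\end{proof}

We now iterate. If $S$ is a type with $k\geq1$, then $v_1=w_1+d_1(d-d_1)$. Deleting the first pair of $S$ gives a type $S^-$ in dimension $d-d_1$, whose slopes are the numbers $v_i/d_i+d_1$ for $i\geq2$.

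\begin{cor}\label{cor:sweep}
Let $s\leq c\leq t-a$ be real numbers. For each type $S$ with
\[
s\leq\frac{v_1}{d_1}<\cdots<\frac{v_k}{d_k}<c,
\]
the Hall product is fully faithful on
\[
\big(\boxtimes_{i=1}^k\MM(d_i)_{w_i}\big)\boxtimes\WW(d';\,c+d-d',\,t+d-d').
\]
The images $\Asum_S$ form a semiorthogonal decomposition of $\WW(d;s,t)$.
\end{cor}

\begin{proof}
We use induction on $d$ and then on the number of walls in $[s,c)$. If there are none, then $\WW(d;s,t)=\WW(d;c,t)$ and only the empty type occurs. Otherwise we may increase $s$ to the first wall, and we apply Theorem~\ref{thm:wall}. Decompose the window in $\BB_e$ by the inductive hypothesis, with $c+e$ in place of $c$. For $e>0$ this gives the types with $d_1=e$ and $v_1/d_1=s$. For $e=0$ it gives the remaining types.
\end{proof}

\subsection{The windows of the two moduli spaces}

\begin{prop}\label{prop:windows}
If $c$ is not a wall, then restriction gives equivalences
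\[
\WW(d;c,c+a)\xrightarrow{\ \sim\ }D^b(P(d)),\qquad\WW(d;c,c+b)\xrightarrow{\ \sim\ }D^b(I(d)).
\]
\end{prop}

\begin{proof}
Exchanging $V$ and $V^\vee$ exchanges $a$ with $b$ and $I(d)$ with $P(d)$. It replaces $\chi$ by $\chi^*=(-\chi_d,\ldots,-\chi_1)$. Since $h_{\chi^*}(l)=h_\chi(d-l)-h_\chi(d)$, it replaces $\Sigma(d;s,t)$ by $\Sigma(d;-t,-s)$. So it suffices to treat $P(d)$.

\emph{Full faithfulness.} The Kempf--Ness cocharacter of a $\det^{-1}$-unstable point $x$ maximizes $\sum_n\lambda_n/\|\lambda\|$ among the cocharacters $\lambda$ for which $\lim_{z\to0}\lambda(z)x$ exists. After conjugation, $\lambda_1\geq\cdots\geq\lambda_e>0\geq\lambda_{e+1}\geq\cdots\geq\lambda_d$ for some $e\geq1$. The limit then exists for $\tau_e$ as well. Moreover $\sum_n\lambda_n\leq\sqrt e\,\|\lambda\|$, with equality only if $\lambda$ is proportional to $\tau_e$. So the strata have cocharacters $\tau_e$, and
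\[
\eta_e=\dim R^--\dim G/H=ae+2ef.
\]
For $\chi\in\Sigma(d;c,c+a)$, the $\tau_e$-weights of $\Gamma(\chi)$ lie between the sum of the first $e$ and the sum of the last $e$ coordinates of $\chi$. By \eqref{eq:window} they lie in
\[
[\,ce-ef,\ (c+a)e+ef\,].
\]
This interval has length $\eta_e$ and its endpoints are not integers. Theorem~\ref{thm:quant} applies.

\emph{Essential surjectivity.} The essential image is closed under cones and summands, since the functor is fully faithful and the window is idempotent complete. The character $\det^{-1}$ defines an ample line bundle on $P(d)$. By Theorem~\ref{thm:ample}, it is enough to show that the image contains $\det^{-n}$ for all $n\geq-c$. The weight $(-n,\ldots,-n)$ has $h(l)=-nl+g(l)$, so it belongs to $\Sigma(d;-n,c+a)$. By Corollary~\ref{cor:sweep}, the window $\WW(d;-n,c+a)$ is generated by $\WW(d;c,c+a)$ and by objects $\Phi_eF$ with $e>0$. The latter are supported where the covectors vanish on a nonzero invariant subspace, so they restrict to zero on $P(d)$.
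\end{proof}

\subsection{The order of the summands}
Corollary~\ref{cor:sweep} comes with the order in which the summands split off. The same estimate shows that much less is needed.

\begin{prop}\label{prop:order}
In Corollary~\ref{cor:sweep}, $\Hom(\Asum_{S'},\Asum_S)=0$ unless $\pi_{S'}\leq\pi_S$.
\end{prop}

\begin{proof}
We claim that $\Asum_S$ lies in the category generated by the $E_\psi$ with $h_\psi\geq\pi_S$ at all integers. For $k=0$ this holds by the definition of $\WW(d;c,t)$. Let $k\geq1$, $e=d_1$ and $\pi=\pi_S$. Apply induction to $S^-$, with $c+e$ and $t+e$ in place of $c$ and $t$. By \eqref{eq:split}, $\Asum_S$ lies in the category generated by the $\Phi_eF_\chi$, where $\chi'$ and $\chi''$ are dominant, $h_\chi\geq\pi$ and $h_\chi(e)=\pi(e)$. As $\pi$ is convex, such a $\chi$ is dominant by \eqref{eq:second}. By \eqref{eq:lower} and convexity again, its $e$-corrections satisfy
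\[
h_\psi(i+j)\geq\pi(i)+\pi(e+j)-\pi(e)\geq\pi(i+j).
\]
The claim follows from Lemma~\ref{lem:koszul}.

Now suppose that $\pi_{S'}-\pi_S$ is positive somewhere. This function vanishes at $0$, is convex between consecutive points $d_1+\cdots+d_m$ of $S$, and is nonincreasing after the last of them. So it is positive at some $l=d_1+\cdots+d_m$ with $m\geq1$. By associativity, $\Asum_S$ is generated by objects $\Phi_lF$ with $F$ of $\tau_l$-weight $w_1+\cdots+w_m=\pi_S(l)-g(l)$. By the claim, $\Asum_{S'}$ lies in the category generated by the $E_\psi$ with $\langle\tau_l,\psi\rangle\geq\pi_{S'}(l)-g(l)$. We conclude by Lemma~\ref{lem:hom}(1).
\end{proof}

\subsection{Proof of the main theorem}\label{sub:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assumption on $\mu$ implies that $c$ is not a wall, and neither is any integer translate of $c$. Apply Corollary~\ref{cor:sweep} with $s=c+a-b$ and $t=c+a$. Proposition~\ref{prop:windows} identifies $\WW(d;s,t)$ with $D^b(I(d))$, and $\WW(d';c+d-d',t+d-d')$ with $D^b(P(d'))$. The inequality $s\leq v_1/d_1$ is strict because $s$ is not a wall. The statement on morphisms is Proposition~\ref{prop:order}.
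\end{proof}

\subsection{Comparison with the earlier orders}\label{sub:orders}
In \cite[Subsection 3.2.3]{PT}, the order is given by a set $O$ of pairs $(S',S)$ for which there are no morphisms from type $S'$ to type $S$. To see that Theorem~\ref{thm:main} includes these vanishings, let $S'\neq S$ and $\pi_{S'}\leq\pi_S$. We check that $(S',S)\notin O$.

Types are first compared by the number
\[
p(S)=\sum_iv_i-c\sum_id_i=\pi_S(d)-cd,
\]
and a pair with $p(S')<p(S)$ is not in $O$. So we may assume $p(S')=p(S)$. As $c$ is not a wall, the two types then have the same $e=\sum_id_i$, and $\pi_{S'}(e)=\pi_S(e)$.

Such types are compared by their successive $r$-invariants, following \cite[Subsection 3.4]{PT0}. We spell out this rule in terms of polygons, which also fixes our convention for ties. Cut $[0,e]$ in stages, starting with no cuts. At each stage, consider all current intervals $[m,n]$, all integers $m<l<n$, and the numbers
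\[
r=\frac12+\frac{\ell(l)-\pi_S(l)}{3(l-m)(n-l)},
\]
where $\ell$ is the chord of $\pi_S$ over $[m,n]$. (This formula comes from the proof of Lemma~\ref{lem:polytope}, with $3r$ in place of $3/2$.) If some $r$ exceeds $1/2$, record the largest one and cut at every $l$ where it is attained. Otherwise record $1/2$ and stop. The pair $(S',S)$ is excluded from $O$ if, at the first stage where the two procedures differ, $S'$ has the larger $r$, or the same $r$ and a finer partition.

Suppose that the cuts made so far coincide and that the two polygons agree at them. Then the chords coincide, so each number $r$ for $S'$ is at least the corresponding number for $S$. If the two maxima are equal, every new cut of $S$ is a new cut of $S'$, and the polygons agree there. Since $S'\neq S$, the procedures differ at some stage, and they do so in one of the two ways above. Hence $(S',S)\notin O$.

The order of \cite[Section 6]{Ch} compares $p(S)$ first and then the values of the polygons lexicographically. It therefore also refines the order in Theorem~\ref{thm:main}.

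\begin{thebibliography}{SVdB21}

\bibitem[Bot57]{Bott}
R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. \textbf{66} (1957), 203--248.

\bibitem[BPT26]{BPT}
C.~Bu, T.~P\u{a}durariu, and Y.~Toda, \emph{Semiorthogonal decompositions for stacks}, arXiv:2605.25976.

\bibitem[Chu26]{Ch}
W.-y.~Chuang, \emph{Categorical wall-crossing for higher-framed DT/PT quivers}, arXiv:2309.10555, version dated October 19, 2026.

\bibitem[DS14]{DS}
W.~Donovan and E.~Segal, \emph{Window shifts, flop equivalences and Grassmannian twists}, Compos. Math. \textbf{150} (2014), 942--978.

\bibitem[HL15]{HL}
D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015), 871--912.

\bibitem[HLS20]{HLS}
D.~Halpern-Leistner and S.~V.~Sam, \emph{Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. \textbf{33} (2020), 735--773.

\bibitem[LSVdB]{LSV}
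V.~Lunts, \v{S}.~\v{S}penko, and M.~Van den Bergh, \emph{Catalan numbers, parking functions, permutahedra and noncommutative Hilbert schemes}, arXiv:2207.12046.

\bibitem[Orl09]{Or}
D.~Orlov, \emph{Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. \textbf{9} (2009), 153--159.

\bibitem[P\u{a}d]{P}
T.~P\u{a}durariu, \emph{Generators for K-theoretic Hall algebras of quivers with potential}, arXiv:2108.07919.

\bibitem[PTa]{PT0}
T.~P\u{a}durariu and Y.~Toda, \emph{Categorical and K-theoretic Donaldson--Thomas theory of $\mathbb{C}^3$ (part I)}, arXiv:2207.01899.

\bibitem[PTb]{PT}
T.~P\u{a}durariu and Y.~Toda, \emph{The local categorical DT/PT correspondence}, arXiv:2211.12178.

\bibitem[SVdB17]{SVdB}
\v{S}.~\v{S}penko and M.~Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. \textbf{210} (2017), 3--67.

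\bibitem[SVdB21]{SVdB2}
\v{S}.~\v{S}penko and M.~Van den Bergh, \emph{Semi-orthogonal decompositions of GIT quotient stacks}, Selecta Math. \textbf{27} (2021), arXiv:1603.02858.

\bibitem[SVdB]{SVdB3}
\v{S}.~\v{S}penko and M.~Van den Bergh, \emph{A class of perverse schobers in geometric invariant theory}, preprint, 2019.

\bibitem[Tel00]{Te}
C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. \textbf{152} (2000), 1--43.

\bibitem[Tod]{To}
Y.~Toda, \emph{Categorical wall-crossing formula for Donaldson--Thomas theory on the resolved conifold}, arXiv:2109.07064.

\end{thebibliography}

\end{document}
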